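\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\newtheorem*{Dtheorem}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Convex subgraphs of Coxeter groups are recognized by their polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cayley graph of a Coxeter group is a partial cube, and so is each of its convex subgraphs. These subgraphs include weak order intervals, linear extension graphs of posets, and finite median graphs. It was recently asked which finite partial cubes arise in this way. No answer in terms of excluded partial cube minors is possible.

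In this paper, we answer the question. We attach a canonical edge coloring to a partial cube, and show that two conditions on this coloring are necessary and sufficient. This also characterizes the unlabeled posets which are intervals in a weak order. We prove that convex embeddability in some Coxeter group, and in some finite Coxeter group, can both be decided in polynomial time. In contrast, convex embeddability in some Coxeter group of rank at most $r$ is NP-complete for every $r\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system and let $\Gamma(W,S)$ be its Cayley graph. Sending each element of $W$ to its set of inversions embeds this graph isometrically in a hypercube. In other words, $\Gamma(W,S)$ is a \emph{partial cube}. A subgraph is \emph{convex} if it contains every shortest path between two of its vertices. The Hasse diagram of any interval in the weak order is convex. When $W$ is a symmetric group, the convex subgraphs are the graphs of linear extensions of posets \cite{BW}.

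We will call a finite graph \newword{Coxeter convex} if it is isomorphic to a convex subgraph of some $\Gamma(W,S)$. The finite subgraphs with the stronger property of being \emph{gated} were classified in \cite[Corollary 7.3]{Fib}, and the convex case was left open.

\begin{question}[{\cite[Section 10]{Fib}}]\label{q:main}
Which finite partial cubes are Coxeter convex?
\end{question}

It is observed in \cite{Fib} that this class cannot be described by excluded partial cube minors. Some special cases were already understood. Finite median graphs are convex in right-angled Coxeter groups (compare \cite{HW}). Massow \cite{Mas} showed how to recognize linear extension graphs, and Marc \cite{Marc} showed how to recognize the entire Cayley graphs of finite Coxeter groups. The closest earlier work is Eriksson's \cite{Eri}, which embeds \emph{edge-labeled} posets satisfying certain polygon axioms into the weak order. In Question~\ref{q:main}, neither the labels nor the group are given.

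We now describe how to find them. A \newword{polygon} in a partial cube $G$ is a convex subgraph which is a cycle. Its length is even, so its edges fall into two alternating classes. Take the smallest equivalence relation on the edges of $G$ such that, in every polygon, the edges of each alternating class are equivalent. We call the equivalence classes the \newword{colors} of $G$. Our first result answers Question~\ref{q:main}.

\begin{Atheorem}
A finite partial cube is Coxeter convex if and only if both of the following hold.
\begin{enumerate}
\item[(C1)] Distinct edges with a common vertex have different colors.
\item[(C2)] If some polygon of length $2m$ has colors $s$ and $t$, then every path of $m$ edges whose colors alternate between $s$ and $t$ lies on a polygon of length $2m$.
\end{enumerate}
\end{Atheorem}

The proof constructs a Coxeter group through which every convex embedding factors. It has the following consequence for posets.

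\begin{Btheorem}
A finite poset with a minimum and a maximum is isomorphic to an interval in the weak order of a Coxeter group if and only if it is graded and its Hasse diagram is a partial cube satisfying \textup{(C1)} and \textup{(C2)}.
\end{Btheorem}

The group constructed in Theorem A is often infinite, even when $G$ came from a symmetric group. To obtain a smaller group, one has to decide which colors to merge. We define a Coxeter convex graph to be \newword{spherical} if $W$ can be chosen finite, and we define its \newword{Coxeter rank} to be the least possible value of $|S|$. These two notions of smallness behave very differently.

\begin{Ctheorem}
It can be decided in polynomial time whether a finite graph is Coxeter convex, and whether it is spherical.
\end{Ctheorem}

\begin{Dtheorem}
For each fixed $r\geq 6$, it is NP-complete to decide whether a Coxeter convex graph has Coxeter rank at most $r$.
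\end{Dtheorem}

The main step in the spherical case is a rigidity statement in types $B$ and $D$ (Lemma~\ref{lem:rigid}). It shows that, when a convex subgraph is enlarged by one edge at a time in a suitable order, only polynomially many embeddings survive at each stage.

Section~\ref{sec:prelim} collects what we need about partial cubes and Coxeter groups. In Section~\ref{sec:labelings} we describe convex embeddings by edge labelings, and in Section~\ref{sec:colors} we deduce Theorems A and B. Sections~\ref{sec:rigid} and~\ref{sec:spherical} prove Theorem C, and Section~\ref{sec:rank} proves Theorem D. In Section~\ref{sec:local} we show that Coxeter convexity cannot be tested on convex subgraphs of bounded diameter, even for planar graphs of maximum degree four.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial cubes and polygons}
Graphs are simple and, unless stated otherwise, connected. A \newword{geodesic} is a shortest path. The \newword{interval} $I(x,y)$ is the subgraph induced by the vertices lying on geodesics from $x$ to $y$. Convex subgraphs are nonempty. A graph is a \newword{partial cube} if its vertices can be identified with finite sets so that $d(x,y)=|x\mathbin{\triangle}y|$. Partial cubes are bipartite. Their intervals are convex, since $I(x,y)$ consists of the vertices $z$ with $x\cap y\subseteq z\subseteq x\cup y$.

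If a geodesic contains half of a polygon, then replacing that half by the other half gives another geodesic. We call this a \newword{polygon move}. The next lemma is a form of the known fact that convex cycles generate the fundamental group of a partial cube; see \cite{CKM}. We include a proof.

\begin{lemma}\label{lem:moves}
In a partial cube, any two geodesics with the same endpoints are connected by polygon moves.
\end{lemma}

\begin{proof}
We induct on the distance $d$ between the endpoints, the case $d\leq 1$ being clear. After changing coordinates, the interval $I$ between them is a family of subsets of $[d]=\{1,\ldots,d\}$, with endpoints $\varnothing$ and $[d]$. Let $I^\circ$ be the possibly disconnected graph obtained by deleting these endpoints.

By induction, two geodesics through a common vertex of $I^\circ$ are connected by polygon moves. Two adjacent vertices of $I^\circ$ lie on a common geodesic from $\varnothing$ to $[d]$. So we are done if $I^\circ$ is connected.

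Suppose that it is not. Number the coordinates so that $[1],\ldots,[d-1]$ all lie in a component $Z$, and let $y$ lie in another component. For $0<i<d$, a geodesic from $[i]$ to $y$ stays in $I$, so it passes through $\varnothing$ or $[d]$. Thus $[i]\cap y=\varnothing$ or $[i]\cup y=[d]$. Put $j=\min y$. Taking $i=j$ when $j<d$, we find that $y=\{j,\ldots,d\}$.

Every component contains the interior of a geodesic. Hence there is just one component other than $Z$, and it is the path formed by the sets $\{j,\ldots,d\}$ with $2\leq j\leq d$. Exchanging the two components shows that $Z$ contains only $[1],\ldots,[d-1]$. So $I$ is a polygon, and its two geodesics differ by a polygon move.
\end{proof}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite, and write $m(s,t)$ for the order of $st$. Two generators are \newword{neighbors} if $m(s,t)\geq 3$, and a subset of $S$ is \newword{connected} if it is connected under this relation. The Cayley graph $\Gamma(W,S)$ has an edge labeled $s$ between $w$ and $ws$. Its geodesics are the walks whose labels form reduced words. A \newword{braid move} replaces a factor $sts\cdots$ of length $m(s,t)$ by $tst\cdots$. We will use the theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB}:
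\begin{enumerate}
\item[(T1)] Any two reduced words for the same element are connected by braid moves.
\item[(T2)] Any word which is not reduced can be changed by braid moves into a word with two equal consecutive letters.
\end{enumerate}
By (T1), all reduced words for $u$ use the same set of letters $\supp(u)$. It follows that the cosets $wW_J$ of a standard parabolic subgroup are convex. A \newword{left descent} of $u$ is the first letter of some reduced word for $u$, and a \newword{right descent} is the last letter of one. Every connected component of $\supp(u)$ contains a right descent of $u$.

The \newword{weak order} is defined by $u\leq w$ if $u\in I(1,w)$. Its Hasse diagram is $\Gamma(W,S)$, oriented away from $1$, and each interval $[u,w]$ is isomorphic to $[1,u^{-1}w]$; see \cite[Section 3.1]{BB}.

\begin{lemma}\label{lem:cosets}
The polygons of $\Gamma(W,S)$ are the cosets $wW_{\{s,t\}}$ with $s\neq t$ and $m(s,t)<\infty$.
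\end{lemma}

\begin{proof}
These cosets are convex cycles. Conversely, two opposite vertices of a polygon are joined by exactly two geodesics. By (T1), their words differ by one braid move. The geodesics share no interior vertex, so this move involves the whole word.
\end{proof}

\section{Convex embeddings in terms of edge labelings}\label{sec:labelings}

A \newword{convex embedding} of $G$ is an isomorphism onto a convex subgraph of $\Gamma(W,S)$. We define a \newword{$W$-labeling} of $G$ to be a function $\tau:E(G)\to S$ such that:
\begin{enumerate}
\item[(L1)] Distinct edges with a common vertex have different labels.
\item[(L2)] If $s\neq t$ and $m=m(s,t)<\infty$, then every path of $m$ edges labeled alternately by $s$ and $t$ lies on a cycle of length $2m$ labeled alternately by $s$ and $t$.
\item[(L3)] The product of the labels along any closed walk is $1$.
\end{enumerate}
The argument below, which lifts braid moves to the graph, is in the spirit of \cite{Eri}. We do not assume that $G$ is a partial cube. This will be useful when we construct examples.

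\begin{prop}\label{prop:labeling}
A function $\tau:E(G)\to S$ is a $W$-labeling if and only if it is pulled back from a convex embedding $G\to\Gamma(W,S)$.
\end{prop}

\begin{proof}
A convex subgraph clearly satisfies (L1) and (L3). A path as in (L2) joins opposite vertices of a coset of $W_{\{s,t\}}$, so convexity supplies the rest of the coset.

Conversely, let $\tau$ be a $W$-labeling. Fix a base vertex, and let $\phi(x)$ be the product of the labels along a walk from it to $x$. This is well defined by (L3). Let $\gamma$ be a geodesic in $G$ from $x$ to $y$. By (L2), any braid move on the word of $\gamma$ is realized by replacing half of a cycle with its other half. The resulting walk has the same endpoints and length, so it is again a geodesic.

By (L1), no geodesic has two equal consecutive labels. So (T2) shows that the word of $\gamma$ is reduced, and $\phi$ preserves distances. By (T1), every geodesic from $\phi(x)$ to $\phi(y)$ is the image of a geodesic of $G$. Hence $\phi$ is a convex embedding.
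\end{proof}

\begin{prop}\label{prop:test}
Let $G$ be a partial cube and let $\tau:E(G)\to S$ satisfy \textup{(L1)} and \textup{(L2)}. Then $\tau$ is a $W$-labeling if and only if every polygon, of length $2m$ say, is labeled alternately by generators $s,t$ with $m(s,t)=m$.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{prop:labeling} and Lemma~\ref{lem:cosets}. For sufficiency, let $\phi(x)$ be the product of the labels along a geodesic from a base vertex to $x$. By Lemma~\ref{lem:moves}, this does not depend on the geodesic. Since $G$ is bipartite, every edge $xy$ is the last edge of a geodesic from the base vertex. So $\phi(y)=\phi(x)\tau(xy)$, which gives (L3).
\end{proof}

We record three consequences for a finite partial cube $G$. First, every $W$-labeling is constant on each color.

Second, say that two distinct edges with a common vertex are \newword{bent} if no $4$-cycle contains both. Under any $W$-labeling, two such edges are bent if and only if their labels are neighbors.

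Third, given the numbers $m(s,t)$, we can test in polynomial time whether $\tau$ is a $W$-labeling. The polygons are exactly the intervals which are cycles, so they can be listed. Once (L1) holds, an alternating path is determined by its initial vertex, its length and its first two labels.

\section{The colors give a universal Coxeter group}\label{sec:colors}

\begin{proof}[Proof of Theorem A]
Suppose that $G$ has a $W$-labeling $\tau$. Since $\tau$ is constant on colors, (L1) implies (C1). If a polygon of length $2m$ has colors $s$ and $t$, then $m(\tau(s),\tau(t))=m$. By (L2), a path as in (C2) lies on an alternately labeled cycle of length $2m$. This cycle is a polygon by Lemma~\ref{lem:cosets}, so (C2) holds.

Now suppose that (C1) and (C2) hold. Every polygon has exactly two colors. We claim that two polygons with the same pair of colors have the same length. If the lengths were $2m<2m'$, then $m$ consecutive edges of the longer polygon would form the only geodesic between their endpoints. But (C2) puts these edges on a polygon of length $2m$, which provides a second geodesic.

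Let $S_G$ be the set of colors. For distinct $s,t\in S_G$, put $m(s,t)=m$ if some polygon of length $2m$ has colors $s$ and $t$, and put $m(s,t)=\infty$ if no polygon has these colors. Let $(W_G,S_G)$ be the resulting Coxeter system. Label each edge by its color. Then (C1) gives (L1), and (C2) gives (L2). By Proposition~\ref{prop:test} this is a $W_G$-labeling, so $G$ is Coxeter convex by Proposition~\ref{prop:labeling}.
\end{proof}

\begin{remark}
The embedding $\phi:G\to\Gamma(W_G,S_G)$ is universal. Let $\psi:G\to\Gamma(W,S)$ be another convex embedding, and normalize both to send the same vertex to $1$. The labeling defined by $\psi$ gives a map $S_G\to S$. By Proposition~\ref{prop:test}, this map respects the relations of $W_G$. It therefore extends to a homomorphism $f:W_G\to W$ with $\psi=f\circ\phi$.
\end{remark}

\begin{remark}
For a small graph failing the test, take a hexagon $v_0v_1\cdots v_5$ and a path $v_0'v_1'v_2'$, and add the edges $v_iv_i'$ for $i=0,1,2$. This is a partial cube. The added edges have a common color $t$, and $v_0v_1$ and $v_2v_3$ have a common color $s$. There is a square with colors $s$ and $t$, but the path $v_2'v_2v_3$ lies on no square.
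\end{remark}

\begin{proof}[Proof of Theorem B]
The interval $[1,w]$ is graded and its Hasse diagram is the convex subgraph $I(1,w)$, so the conditions are necessary. Conversely, use Theorem A to embed the Hasse diagram convexly, sending the minimum to $1$ and the maximum to some $w$. Since the poset is graded, every maximal chain is a geodesic. So the image lies in $I(1,w)$, and every cover relation points away from $1$. By convexity the image is all of $I(1,w)$.
\end{proof}

Partial cubes can be recognized in polynomial time \cite{Epp}. The colors are computed from the list of polygons, and (C1) and (C2) are then checked in the same way as (L1) and (L2). This proves the first half of Theorem C.

\section{Rigidity of labelings in types $B$ and $D$}\label{sec:rigid}

In this section, $W$ has type $B_N$ or $D_N$ with $N\geq 4$. In type $B_N$, the diagram is the path $s_0,s_1,\ldots,s_{N-1}$, with $m(s_0,s_1)=4$. In type $D_N$, it is the path $s_0,s_1,\ldots,s_{N-2}$ together with a further neighbor $s_0'$ of $s_1$. All other pairs of neighbors have $m=3$. Both diagrams are trees, and every generator other than $s_1$ has at most two neighbors.

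The next lemma says that, with one exception, the graph itself detects whether a new edge repeats an old label.

\begin{lemma}\label{lem:rigid}
Let $K$ be a convex subgraph of a partial cube $L$, and let $e$ be an edge of $L$ with an endpoint in $K$. Let $\tau$ and $\tau'$ be $W$-labelings of $L$ which agree on $K$, and suppose that $s=\tau(e)$ differs from $s'=\tau'(e)$. If $s$ occurs as a label on $K$, then $W$ has type $B_N$, $s=s_0$ and $s'=s_2$.
\end{lemma}

\begin{proof}
Call a vertex of $K$ a \emph{target} if it lies on an edge labeled $s$ by $\tau$ and $s'$ by $\tau'$. For $a\in\{s,s'\}$, call a vertex of $K$ an \emph{$a$-source} if it lies on an edge of $L$ labeled $a$ by both $\tau$ and $\tau'$. By hypothesis, there is a target and there is an $s$-source.

Suppose that there is an $a$-source. Choose an $a$-source $x$ and a target $y$ with $d(x,y)$ minimal. The geodesics from $x$ to $y$ lie in $K$, and under either labeling they spell the reduced words of the same element $u\in W$. We make three observations.
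\begin{itemize}
\item We have $u\neq 1$, by (L1). Also $a\notin\supp(u)$, since otherwise a geodesic from $x$ to $y$ would contain a closer $a$-source.
\item Every left descent of $u$ is a neighbor of $a$. Otherwise the first edge of some geodesic from $x$ to $y$ spans a square with the $a$-edge at $x$. Opposite edges of a square have the same color, so this gives a closer $a$-source.
\item Every right descent of $u$ is a neighbor of both $s$ and $s'$. Otherwise one of the two labelings similarly gives a square at $y$, and hence a closer target.
\end{itemize}
Since the diagram is a tree, $s$ and $s'$ have a unique common neighbor $t$, and $t$ is the only right descent of $u$. So $\supp(u)$ is connected. A connected set avoiding $a$ contains at most one neighbor of $a$, so $t$ is also the only left descent of $u$.

\textbf{Step 1: $W$ has type $B_N$ and $\{s,s'\}=\{s_0,s_2\}$.} Choose $a$ so that the distance $d(x,y)$ above is as small as possible. Then neither $s$ nor $s'$ lies in $\supp(u)$. The component of $t$ in $S\setminus\{s,s'\}$ is a path $t=t_1,\ldots,t_k$ of type $A$. The elements of this parabolic subgroup whose only right descent is $t_1$ are the products $t_j\cdots t_2t_1$, and such a product has $t_j$ as a left descent. Therefore $u=t$.

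We have found a path of three edges labeled $a,t,a$ by one labeling, whose first and last edges have different labels in the other. If $m(a,t)=3$, then this path lies on a hexagon, so its first and last edges have the same color. This is a contradiction. Thus $m(a,t)=4$. Since $t$ has two neighbors, we get $t=s_1$ and $\{s,s'\}=\{s_0,s_2\}$.

\textbf{Step 2: There is no $s_2$-source.} Otherwise, apply the observations above with $a=s_2$. Then $\supp(u)\subseteq\{s_0,s_1\}$, and $u$ is $s_1$ or $s_1s_0s_1$. If $u=s_1$, we obtain the same contradiction from a hexagon. If $u=s_1s_0s_1$, extend the geodesic from $x$ to $y$ by the edge which makes $y$ a target. This path is labeled $s_1,s_0,s_1,s_0$ by one labeling and $s_1,s_0,s_1,s_2$ by the other. The first labeling puts it on an octagon, so its second and fourth edges have the same color. This contradicts the second labeling.

Since there is an $s$-source, we conclude that $s=s_0$ and $s'=s_2$.
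\end{proof}

\begin{remark}
The exception does occur. In type $B_N$, a path with three edges may be labeled either $s_0,s_1,s_0$ or $s_0,s_1,s_2$.
\end{remark}

\section{Recognizing spherical graphs}\label{sec:spherical}

Let $G$ be Coxeter convex, with at least one edge. We would like to list the labelings of larger and larger convex subgraphs of $G$. Some care is needed, because the factors of a Cartesian product can be placed almost independently along a Coxeter diagram. The following lemma lets us deal with one factor at a time. An edge \newword{leaves} a subgraph if exactly one of its endpoints lies in that subgraph.

\begin{lemma}\label{lem:grow}
Let $K$ be a convex subgraph of $G$. In polynomial time, we can find one of the following.
\begin{enumerate}
\item A convex subgraph $K'$ of $G$, an isomorphism $K\cong K'$, and an edge which leaves $K'$ and is bent with an edge of $K'$.
\item A convex subgraph $U$ of $G$ such that $G\cong U\times K$.
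\end{enumerate}
\end{lemma}

\begin{proof}
Regard $G$ as a convex subgraph of $\Gamma(W_G,S_G)$, with $1\in K$. Let $J$ be the set of labels occurring on $K$, and let $J^\perp$ be the set of generators outside $J$ which commute with all of $J$. Put $U=G\cap W_{J^\perp}$. For $u\in U$ and $k\in K$, the vertex $uk$ lies on a geodesic from $u$ to $k$. So each translate $uK$ is a convex subgraph of $G$. These translates can be found by following colors in $G$. If one of them can serve as $K'$ in (1), we are done.

Suppose that none can. Let an edge labeled $c$ leave $uK$ at a vertex $y$, and let an edge of $uK$ join $y$ to $yt$. These edges are not bent, so $c$ and $t$ are distinct commuting generators and $ytc\in G$. Moreover $ytc\notin uK$, since otherwise convexity would give $yc\in uK$. So an edge labeled $c$ also leaves $uK$ at $yt$.

Since $uK$ is connected, such an edge leaves it at every vertex, and $c\in J^\perp$. In particular $uc\in U$, and $yc\in ucK$. Thus no edge leaves the union of the translates, and that union is all of $G$. As $W_{J^\perp\cup J}=W_{J^\perp}\times W_J$, we obtain $G\cong U\times K$.
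\end{proof}

Let $K_1$ be any edge of $G$. Given $K_i$, apply Lemma~\ref{lem:grow}. In case (1), call the resulting subgraph and edge $K_i'$ and $e_i$, and let $K_{i+1}$ be the convex hull of $K_i'\cup e_i$. The number of vertices increases at each step. So, for some $n\leq |V(G)|$, we reach case (2), and $G\cong U\times K_n$. Through the isomorphisms $K_i\cong K_i'$, a $W$-labeling of $K_{i+1}$ restricts to $W$-labelings of $K_i,\ldots,K_1$.

\begin{lemma}\label{lem:determined}
Every color of the graph $K_{i+1}$ occurs on $K_i'\cup e_i$. Consequently, for any Coxeter group $W$, a $W$-labeling of $K_{i+1}$ is determined by its values on $K_i'\cup e_i$, and the labels which it uses form a connected subset of $S$.
\end{lemma}

\begin{proof}
Embed $K_{i+1}$ in its own universal Coxeter group. The connected subgraph $K_i'\cup e_i$ lies in a coset of the parabolic subgroup generated by its colors. This coset is convex, so it contains $K_{i+1}$. This proves the first claim, and the second follows because labelings are constant on colors. The last claim follows by induction, since the label of $e_i$ is a neighbor of a label on $K_i'$.
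\end{proof}

\begin{lemma}\label{lem:count}
If $W$ has type $B_N$ or $D_N$, then $K_i$ has at most $N^2(i+1)^3$ different $W$-labelings.
\end{lemma}

\begin{proof}
We may assume that $i\geq2$. Given a labeling of $K_i$, record the labels of the two edges $K_1'$ and $e_1$ in its restriction to $K_2$. For each of the at most three neighbors of $s_1$, also record the least $j$ such that it occurs on $K_j$, or $\infty$ if there is none. It is enough to show that this record determines the labeling.

Suppose that two different labelings have the same record. They agree on $K_2$, so there is some $j\geq 2$ such that they agree on $K_j$ but not on $K_{j+1}$. By Lemma~\ref{lem:determined}, they give different labels $s$ and $s'$ to $e_j$. Let $t$ be the label of an edge of $K_j'$ which is bent with $e_j$. Then $s$ and $s'$ are neighbors of $t$.

\textbf{Case 1: $t=s_1$.} Applying Lemma~\ref{lem:rigid} with the labelings in both orders, we see that $s$ and $s'$ cannot both occur on $K_j'$. Say that $s$ does not. Then $s$ first occurs at stage $j+1$ for one labeling, and has not occurred by that stage for the other. So the records differ.

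\textbf{Case 2: $t\neq s_1$.} Then $s$ and $s'$ are the only neighbors of $t$, and $\{s,s'\}\neq\{s_0,s_2\}$. By Lemma~\ref{lem:rigid}, neither occurs on $K_j'$. The labels on $K_j'$ form a connected set, so $t$ is the only one. By (L1), $K_j'$ is a single edge, contrary to $j\geq2$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem C]
A single vertex is spherical, so assume that $G$ is Coxeter convex and has an edge. Compute $K_1,\ldots,K_n$ and $U$ as above. Convex subgraphs and Cartesian products of spherical graphs are spherical. Hence $G$ is spherical if and only if both $K_n$ and $U$ are. The graph $U$ has at most half as many vertices as $G$, and we treat it recursively.

By Lemma~\ref{lem:determined}, if $K_n$ is spherical, then it embeds convexly in an irreducible finite Coxeter group of rank at most $|E(G)|$. The groups $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$ contribute a fixed finite list of graphs. The dihedral groups contribute the paths and even cycles. Every remaining possibility is a standard parabolic subgroup of $B_N$ or $D_N$, where $N=|E(G)|+4$.

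For each of these two groups, we list the labelings of $K_1,\ldots,K_n$ in turn. Given a labeling of $K_i$, we try each of the $N$ labels on $e_i$, extend along the colors of $K_{i+1}$ if possible, and test the result using Proposition~\ref{prop:test}. This finds every labeling by Lemma~\ref{lem:determined}, and the lists have polynomial size by Lemma~\ref{lem:count}.
\end{proof}

The proof of Theorem B applies to any convex embedding of the Hasse diagram. So weak order intervals of finite Coxeter groups can also be recognized in polynomial time.

\section{Difficulties in minimizing the rank}\label{sec:rank}

The Cayley graph of type $\widetilde A_2$, with generators $p_1,p_2,p_3$, is the hexagonal lattice. Let $H_0$ be a finite connected subgraph of it, and let $T_1,\ldots,T_k$ be nonempty subtrees of $H_0$. Let $H$ be a finite convex subgraph containing every hexagon which meets $H_0$. Taking the chambers inside a large triangle bounded by three walls, we can make the size of $H$ polynomial in that of $H_0$.

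To attach an \newword{ear} to a graph is to join two of its vertices by a path whose interior vertices are new. We build a graph $G$ from $H$ in two steps.
\begin{itemize}
\item For each $i$ and each vertex $v$ of $T_i$, add a vertex $(v,i)$ and join it to $v$. We call the new edge an \newword{$i$-spoke}.
\item For each $i$ and each edge $vv'$ of $T_i$, attach an ear of length $5$ from $(v,i)$ to $(v',i)$. Together with $vv'$ and two spokes, it forms an octagon.
\end{itemize}
Let $\chi$ be the chromatic number of the graph on $\{1,\ldots,k\}$ in which $i$ and $j$ are adjacent when $T_i$ and $T_j$ share a vertex.

\begin{prop}\label{prop:rank}
The graph $G$ is Coxeter convex, and its Coxeter rank is $3+\chi$.
\end{prop}

\begin{proof}
Let $W$ have generators $p_1,p_2,p_3,x_1,\ldots,x_\chi$, with
\[ m(p_a,p_b)=3,\qquad m(p_a,x_c)=4,\qquad m(x_c,x_d)=\infty\qquad (a\neq b,\ c\neq d). \]
Choose a proper coloring $f:\{1,\ldots,k\}\to\{1,\ldots,\chi\}$. Keep the labels on $H$, give every $i$-spoke the label $x_{f(i)}$, and label each ear so that its octagon alternates. Condition (L1) holds because $f$ is proper. Condition (L3) holds on $H$, and it is preserved as each spoke or ear is added.

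\textbf{Verification of (L2) for $p_a$ and $p_b$:} The condition holds in $H$. The remaining edges with labels in $\{p_1,p_2,p_3\}$ form disjoint stars which do not meet $H$, so they contain no path with three edges.

\textbf{Verification of (L2) for $p_a$ and $x_c$:} Consider the components of the subgraph formed by these two labels. By (L1), each of our octagons with these labels is a component. In any other component, every spoke has its outer end as a leaf, since a $p_a$-edge at that end would belong to such an octagon. So every other component is either a single edge, or an edge of $H$ with at most two spokes attached. None of these contains a path with four edges.

By Proposition~\ref{prop:labeling}, $G$ is Coxeter convex of Coxeter rank at most $3+\chi$. By Lemma~\ref{lem:cosets}, the hexagons of $H$ and the added octagons are polygons.

Now take a labeling of $G$ by any Coxeter group. The two hexagons through an edge of $H_0$ show that the three edges of $H$ at either endpoint carry the same set of labels. Since $H_0$ is connected, this set of three labels is the same at all of its vertices, and no spoke can use any of them. The octagons show that all $i$-spokes have one label. By (L1), intersecting trees receive different labels. So at least $3+\chi$ generators are used.
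\end{proof}

\begin{proof}[Proof of Theorem D]
A labeling by $r$ generators is a certificate. Indeed, by Proposition~\ref{prop:test}, we may set $m(s,t)=\infty$ whenever no polygon has labels $s$ and $t$, and the other values are read from the polygons. So the problem is in NP.

We reduce from $3$-colorability of connected planar graphs, which is NP-complete \cite{GJS}. Let $\Lambda$ be such a graph, and subdivide each edge once. A visibility representation \cite{TT} exhibits any planar graph, in polynomial time, as a minor of a square grid of polynomial size. The square lattice is obtained from the hexagonal lattice by contracting all edges in one direction. So we can find disjoint connected sets $B_v$ and $B_e$ in the hexagonal lattice, indexed by the vertices and edges of $\Lambda$, such that $B_v$ is adjacent to $B_e$ whenever $v\in e$.

Let $H_0$ be the subgraph induced by their union, and let $T_v$ be a spanning tree of $B_v\cup\bigcup_{e\ni v}B_e$. The intersection graph of these trees is $\Lambda$. Add $r-6$ spanning trees of $H_0$ to the family. By Proposition~\ref{prop:rank}, the resulting graph has Coxeter rank $\chi(\Lambda)+r-3$. This is at most $r$ exactly when $\Lambda$ is $3$-colorable.
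\end{proof}

We do not determine the complexity for $r=3,4,5$.

\section{Remarks on local obstructions}\label{sec:local}

Condition (C2) compares polygons and paths which may be far apart. We finish by showing that this feature cannot be avoided.

\begin{theorem}\label{thm:local}
For every $n\geq1$, there is a planar partial cube of maximum degree at most $4$ which is not Coxeter convex, although all of its convex subgraphs of diameter at most $n$ are.
\end{theorem}

\begin{proof}
For $a,b\in\{3,4\}$, define a graph $G_{a,b}$ as follows. Begin with a path $v_0v_1\cdots v_n$, and join each $v_j$ to two new vertices $y_j$ and $z_j$. For $1\leq j\leq n$, attach ears of length $5$ from $y_{j-1}$ to $y_j$ and from $z_{j-1}$ to $z_j$. This makes two rows of octagons. Finally, attach a \emph{left ear} of length $2a-2$ from $y_0$ to $z_0$, and a \emph{right ear} of length $2b-2$ from $y_n$ to $z_n$. These close up a cycle of length $2a$ through $v_0$ and a cycle of length $2b$ through $v_n$. The graph is planar and has maximum degree at most $4$. We will show that $G_{3,4}$ is the required example.

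\textbf{Verification that $G_{a,a}$ is Coxeter convex:} Label the path alternately by $p$ and $q$, the edges $v_jy_j$ by $s$, and the edges $v_jz_j$ by $t$. Label the ears so that the cycles just described alternate. Put $m(s,t)=a$ and $m(p,q)=\infty$, and give the other four pairs the value $4$. Conditions (L1) and (L3) hold by construction. For each pair with finite $m$, every component formed by those two labels is one of the described cycles or has at most two edges. So (L2) holds, and Proposition~\ref{prop:labeling} applies.

\textbf{Verification that $G_{3,4}$ is a partial cube:} We use an expansion in the sense of \cite{Che}. Let $P$ be the path formed by the first three edges of the right ear of $G_{3,3}$. It is half of a hexagon. Deleting its two interior vertices leaves a subgraph $F$ in which distances are unchanged, since the other half can replace $P$. We obtain $G_{3,4}$ from $F$ by adding a disjoint copy $P'$ of $P$ and joining the two pairs of corresponding endpoints.

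Represent the vertices of $G_{3,3}$ by sets. Give each vertex of $P'$ the set of its original, together with one new element. Adjacent vertices then differ in one element, and the distance formula holds within $F$ and within $P'$. Given $x\in F$ and $w\in P$, take a geodesic from $x$ to $w$ in $G_{3,3}$ which runs through $F$ to an endpoint of $P$, and then along $P$. It gives a path from $x$ to the copy of $w$ with one extra edge. So the distance formula holds for all pairs.

\textbf{Verification of the remaining claims:} Let $G^-$ and $G^+$ be obtained from $G_{3,4}$ by deleting the interior of the right ear and of the left ear, respectively. Each end ear has length at least $4$, while its endpoints are at distance $2$. So $G^-$ is convex in both $G_{3,4}$ and $G_{3,3}$, and $G^+$ is convex in both $G_{3,4}$ and $G_{4,4}$. A convex subgraph of diameter at most $n$ cannot meet the interiors of both end ears. It therefore lies in $G^-$ or $G^+$, and is Coxeter convex.

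It also follows that all of the described cycles are polygons of $G_{3,4}$. The two rows of octagons give all edges $v_jy_j$ one color, and all edges $v_jz_j$ one color. In any $W$-labeling, their labels $s$ and $t$ would satisfy $m(s,t)=3$ because of the left end, and $m(s,t)=4$ because of the right end. So $G_{3,4}$ is not Coxeter convex.
\end{proof}

In particular, no finite list of forbidden convex subgraphs characterizes Coxeter convexity, even among planar partial cubes of maximum degree four.

\end{document}
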